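\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Minimal Vanishing Sums: The Size of the Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(n)$ be the largest coefficient of a minimal vanishing sum of $n$th
roots of unity. Steinberger (2008), solving a problem of Lenstra, showed
that $M(n)$ is unbounded on products of three primes. We find its true
growth: $\log M(pqr)$ has order $pq\log\min\{p,2r/q\}$ for odd primes
$p<q<r$ with $q$ large. We extend this to any number of prime factors, and
show that $M(n)=\exp(n^{1+o(1)})$ for almost all $n$.
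\end{abstract}

\maketitle

\section{Introduction}

For an integer $n\ge2$ put $\zeta_n=\exp(2\pi i/n)$. A \emph{vanishing sum}
of $n$th roots of unity is a relation
$$
a_0+a_1\zeta_n+\cdots+a_{n-1}\zeta_n^{n-1}=0
$$
with non-negative integer coefficients, not all zero. It is \emph{minimal}
if its coefficient vector is not a sum of two other such vectors. We write
$M(n)$ for the largest coefficient that occurs in a minimal vanishing sum of
$n$th roots of unity.

Every minimal sum can be rotated so that it involves only $(\rad n)$th roots
of unity, where $\rad n$ is the product of the primes dividing $n$,
see~\cite{LL}. Hence
$$
M(n)=M(\rad n),\qquad\text{and clearly}\qquad M(m)\le M(n)\ \text{ if } m\mid n.
$$
By a result of de Bruijn~\cite{dB}, we have $M(n)=1$ when $n$ has at most two
distinct prime factors.

Vanishing sums have been studied from many sides, see, for
example,~\cite{CS,LL,PR,TZ}. The size of their coefficients is the subject of
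the survey of Lenstra~\cite{Len}. Solving a problem posed there,
Steinberger~\cite{Ste} proved that every positive integer is the largest
coefficient of a minimal vanishing sum with $n=3qr$, for suitable primes $q$
and $r$. This is the closest earlier work. To our knowledge, the order of
magnitude of $\log M(n)$ has remained unknown, even for three prime factors.

Here we determine it for all products of three odd primes. It turns out that
the integers $n=3qr$ never give more than $\exp(O(n^{1/2}))$, while general
$n=pqr$ reach $\exp(cn^{2/3})$. We then treat any fixed number of prime
factors, and finally typical $n$. The results are collected in
Section~\ref{summary}.

The lower bounds come from making the zeros of a vanishing sum carry out a
computation, in the spirit of~\cite{Ste} and of the universality theorem of
De Loera and Onn~\cite{DLO}. The only non-elementary input is a theorem of
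Alon and V\~u~\cite{AV} on inverses of $0,1$ matrices. For relations with
coefficients of either sign there is a topological analogue, since such
coefficients are related to torsion in homology~\cite{MR}, and
Newman~\cite{New} has built small complexes with large cyclic torsion.

We use $U\ll V$, $V\gg U$ and $U=O(V)$ in their usual sense, and $U\asymp V$
means that both $U\ll V$ and $V\ll U$. Implied constants are absolute unless
a subscript says otherwise. The letters $p$, $q$, $r$, with or without
subscripts, denote primes, and $\varphi$ is the Euler function.

\section{Arrays}

\subsection{Definitions and background}

An \emph{array} is a real function on a product
$X=X_1\times\cdots\times X_k$ of finite sets. We call it \emph{vanishing} if
it is a sum of $k$ arrays, of which the $i$th does not depend on the $i$th
coordinate. This property is preserved by restriction to a subproduct and by
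pull-back along coordinatewise maps.

If $n=p_1\cdots p_k$ is square-free and $\#X_i=p_i$, the Chinese remainder
theorem identifies $X$ with the $n$th roots of unity. The integer relations
between them are then exactly the integer vanishing arrays,
see~\cite{dB,CS,Sch}.

A \emph{box} $B$ is a product of ordered pairs $(a_i,b_i)$ of distinct
elements of $X_i$. We let $\Delta_Bf$ be the alternating sum of $f$ over the
$2^k$ points of $B$, with sign $+$ at $(a_1,\ldots,a_k)$. An array is
vanishing if and only if $\Delta_Bf=0$ for all boxes $B$.

Now let $X=Y\times Z$, where $Z$ is the last factor, and call the arrays
$f(\cdot,z)$ the \emph{layers} of $f$. Then $f$ is vanishing if and only if,
for each box $B$ in $Y$, the number $\Delta_Bf(\cdot,z)$ does not depend on
$z$. We denote it by $\Delta_Bf$ as well. In particular, a vanishing array
stays vanishing if we append a layer which differs from an old one by a
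vanishing array on $Y$.

For $k=2$ we speak of matrices, and we view cells as edges of the complete
bipartite graph on the rows and columns. For a cycle $C$, let $\gamma(C)$ be
the alternating sum of the matrix $\gamma$ along $C$. On a given set of
cells, $\gamma$ agrees with a vanishing matrix $\alpha(i)+\beta(j)$ if and
only if $\gamma(C)=0$ for all cycles $C$ in this set. One finds $\alpha$ and
$\beta$ by solving along a spanning forest.

\subsection{Prescribing zeros}

\begin{lemma}\label{extract}
Let $n=p_1\cdots p_k$ be square-free and $\#X_i\le p_i$ for all $i$. Let
$f\ge0$ be a vanishing array on $X$ and $\lambda$ a linear form with
$\lambda(f)\ne0$. Then there is an integer vanishing array $g$ on $X$ with
$$
0\le g\le M(n),\qquad \supp g\subseteq\supp f,\qquad \lambda(g)\ne0 .
$$
\end{lemma}

\begin{proof}
Enlarge each $X_i$ to $p_i$ elements and pull $f$ back along retractions. The
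non-negative vanishing arrays supported within the support of this pull-back
form a rational polyhedral cone. This cone is generated by its integer
points, and so by the minimal vanishing sums in it. The restriction to $X$ of
one of them is not annihilated by $\lambda$.
\end{proof}

\begin{lemma}\label{clear}
Let $Y$ have at least two factors, and let $u$ be an array on $Y$ with
$\Delta_Bu=0$ for some box $B$. By adding a vanishing array, we can make $u$
non-negative on $Y$ and zero on $B$.
\end{lemma}

\begin{proof}
Let $\pi:Y\to B$ be a coordinatewise retraction. Then $u\circ\pi$ is
vanishing, and so is $d(y)=\#\{i:y_i\notin\{a_i,b_i\}\}$. Take
$u-u\circ\pi+Hd$ with $H$ large.
\end{proof}

\subsection{Circuits}

Let $n$ be square-free and $\#X_i=p_i$. A \emph{circuit} is a non-zero
vanishing array with minimal support and coprime integer entries. A
\emph{cocircuit} is defined in the same way within the orthogonal complement
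of the vanishing arrays. We let $\kappa(n)$ be the largest absolute value of
an entry of a circuit, and $\kappa^*(n)$ the largest $\ell^1$-norm of a
cocircuit. Recall that a subspace of $\R^X$ is spanned by its vectors of
minimal support.

The extreme rays of the cone of non-negative vanishing arrays are spanned by
circuits. By Carath\'eodory's theorem, a minimal vanishing sum is a
non-negative combination of at most $n$ of these circuits, and minimality
forces the multipliers to be at most $1$. Thus
\begin{equation}\label{Mkappa}
M(n)\le n\kappa(n).
\end{equation}
For odd $n$, a circuit for $2n$ either is a relation $\xi+(-\xi)=0$ or becomes
a circuit for $n$ when signs are moved into the coefficients. Hence
$\kappa(2n)=\kappa(n)$.

Fix an element $0$ in each $X_i$, and let $V_n$ be the $\varphi(n)\times n$
matrix of the forms $\Delta_B$ with $B=\prod(0,x_i)$, $x_i\ne0$. Its kernel
is the space of vanishing arrays. Its entries are $0,\pm1$, and up to sign it
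contains the identity matrix of order $\varphi(n)$. Cramer's rule now gives
the crude bounds
\begin{equation}\label{crude}
\kappa(n),\ \kappa^*(n)\le n^{n+1}.
\end{equation}

\section{Three prime factors}

\subsection{Main result}

\begin{theorem}\label{three}
There is an absolute constant $q_0$ such that for all odd primes $p<q<r$ with
$q\ge q_0$ we have
$$
\log M(pqr)\asymp pq\log\min\{p,\,2r/q\}.
$$
\end{theorem}

Since $pq\log(2r/q)\ll pq(r/q)^{2/3}\le(pqr)^{2/3}$, and since we may take
three primes of comparable size, we obtain the maximal order.

\begin{cor}\label{maxthree}
For large $x$, the maximum of $\log M(n)$ over all $n\le x$ that are products
of three distinct odd primes has order $x^{2/3}$.
\end{cor}

\subsection{Preparations for the upper bound}

We need the next bound again in Section~\ref{many}, so we allow any number of
prime factors.

\begin{lemma}\label{U1}
Let $n=p_1\cdots p_k$ with $k\ge3$ and $2<p_1<\cdots<p_k$, and put
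$L=\log\min\{p_1,2p_3/p_2\}$. Then
$$
\log\kappa(n),\ \log\kappa^*(n)\ll_k nL/p_3 .
$$
\end{lemma}

\begin{proof}
Write $p,q,r$ for $p_1,p_2,p_3$, and $X=X_1\times X_2\times W$. The vanishing
arrays are those of the form
$$
\alpha(i,w)+\beta(j,w)+\gamma_w(i,j),\qquad
\gamma_w(i,j)=\sum_{s=3}^k g_s(i,j,w),
$$
with $g_s$ independent of the $s$th coordinate. We regard
$g=(g_3,\ldots,g_k)$ as a vector in $\R^N$, where $N=\sum_{s\ge3}n/p_s$.

Suppose that for each $w\in W$ we are given a subgraph of $X_1\times X_2$
with a spanning forest. Each fundamental cycle $C$ of this subgraph gives a
linear form $g\mapsto\gamma_w(C)$. Let $H\ge1$ be the largest absolute value
of a minor of the matrix of these forms, the empty minor included. We claim
that
\begin{equation}\label{minor}
\log H\ll_k NL .
\end{equation}

Take a minor that uses $t_w$ cycles belonging to $w$, so that
$\sum t_w\le N$. By the Cauchy--Binet formula and Fischer's inequality, its
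square is at most $k^N\prod_wG_w$, where $G_w$ is the Gram determinant of the
signed incidence vectors of these $t_w$ cycles. A cycle has at most $2p$
edges, so $\prod_wG_w\le(2p)^N$.

Next, let the union of the $t_w$ cycles have $a$ edges. It has at most $p$
row vertices and at most $a/2$ column vertices, and its cycle space has
dimension $t_w$. Therefore $a\le2p+2t_w$. A matrix of fundamental cycles is
totally unimodular, so $G_w\le\binom{2p+2t_w}{t_w}$. Since $p\,\#W\le Nr/q$,
we get
$$
\prod_wG_w\le\binom{2p\,\#W+2N}{N}\le(4er/q)^N .
$$
The two estimates together give~\eqref{minor}.

Let $y$ be a cocircuit, and take as subgraphs the supports of the matrices
$y(\cdot,\cdot,w)$. These matrices have zero row and column sums, so $y$ is a
combination of the fundamental cycles. Such a combination is orthogonal to
all vanishing arrays exactly when the same combination of our linear forms is
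zero. By minimality of the support, there is only one such dependence up to
scaling. Cramer's rule gives $\|y\|_1\le2p(N+1)H$.

Now let $f$ be a circuit, and take as subgraphs the zero sets of the matrices
$f(\cdot,\cdot,w)$. If all these matrices are vanishing, then only one of
them is non-zero, say $\alpha(i)-\beta(j)$. Its support contains that of
$\mathbf 1_{\alpha(i)>t}-\mathbf 1_{\beta(j)>t}$ for every $t$, so its
entries are $0,\pm1$.

Otherwise, take a basis of the common kernel of our forms which consists of
integer vectors bounded by $H$. For some vector $g$ in this basis, some
$\gamma_w$ is not vanishing. Solving for $\alpha$ and $\beta$ along the
forests, we obtain a non-zero integer vanishing array which is supported in
$\supp f$ and bounded by $3k(p+q)H$. It is an integer multiple of $f$, and
the lemma follows from~\eqref{minor}.
\end{proof}

\subsection{Preparations for the lower bound}

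Let $n=p_1\cdots p_k$ with $k\ge3$, $2<p_1<\cdots<p_k$ and $p_2\ge11$. Put
$Y=X_1\times\cdots\times X_{k-1}$ with $\#X_i=p_i$, and let
$\#Z=\lfloor p_k/2\rfloor$. The remaining layers are kept for later use.

A \emph{frame} is a sequence of four boxes $B^1,\ldots,B^4$ in $Y$ whose
pairs in each factor $X_i$ are mutually disjoint. There is one exception: if
$p_1<11$, we ask instead that all four boxes have the same pair in $X_1$. Any
two frames differ by permutations of the sets $X_i$. A vanishing array $g$ on
$Y\times Z$ has \emph{input} $(\Delta_{B^1}g,\Delta_{B^2}g)$ and
\emph{output} $(\Delta_{B^3}g,\Delta_{B^4}g)$.

We say that $n$ \emph{realizes} a linear map $\phi:\R^2\to\R^2$ if there is a
set $O\subseteq Y\times Z$ such that:
\begin{itemize}
\item[(a)] for each vanishing array that is zero on $O$, the output is the
image of the input under $\phi$;
\item[(b)] each vector of $\R^2$ is the input of a non-negative vanishing
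array that is zero on $O$.
\end{itemize}
The choice of frame does not matter. It also suffices to achieve (a) and (b)
on a subproduct, as one sees by restricting and pulling back. Given an
integer $K\ge2$, we say that $n$ has \emph{capacity} $K$ if it realizes all
the maps
$$
\phi_{K,b}(x,y)=(Kx+by,\,y),\qquad b=0,\ldots,K-1 .
$$
Expansion in base $K$ shows that each $\phi_{K^t,b}$ is a composition of $t$
maps of the form $\phi_{K,b'}$.

\begin{lemma}\label{captoM}
If $n$ has capacity $K$, then $M(n)\ge(K-1)/2^{k-1}$.
\end{lemma}

\begin{proof}
Take $b=K-1$ and an array as in (b) with input $(0,1)$. By Lemma~\ref{clear},
we can append a non-negative layer that is zero on $B^1$. Then
Lemma~\ref{extract} gives an integer array $g$, bounded by $M(n)$, with
$\Delta_{B^1}g=0$ and $\Delta_{B^3}g=b\Delta_{B^2}g\ne0$.
\end{proof}

We first compute the maps $\phi_{K,b}$ by short systems of equations. Alon
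and V\~u~\cite{AV} have proved that the largest absolute value of an entry of
$A^{-1}$, over all invertible $m\times m$ matrices $A$ with entries $0$ and
$1$, is $m^{(1/2+o(1))m}$ as $m\to\infty$.

\begin{lemma}\label{system}
For every integer $\ell\ge5$ there is an integer $K\ge2$ with
$\log K\gg\ell\log\ell$ and with the following property. For each
$b=0,\ldots,K-1$ there are $\ell$ homogeneous linear equations with
coefficients $0$ and $1$ in $\xi_0,\xi_2,\xi_3,\ldots,\xi_{\ell+2}$ that have
a unique solution for any given $\xi_0,\xi_2$, and this solution satisfies
$$
(\xi_\ell,\xi_{\ell+2})=\phi_{K,b}(\xi_0,\xi_2).
$$
\end{lemma}

\begin{proof}
One equation lets us define a new variable as minus the sum of some distinct
earlier ones. Spare variables are set to zero. Five such steps produce
$-\xi_0$, $-\xi_0$, $-\xi_2$, $2\xi_0+b\xi_2$ and $\xi_2$, where
$b\in\{0,1\}$. So $K=2$ is always possible, and we may assume that $\ell$ is
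large.

Put $m=\lfloor\ell/4\rfloor$. Choose a $0,1$ matrix $A$, with columns
$a_1,\ldots,a_m$, such that the $i$th row $\rho$ of $A^{-1}$ has an entry
$\rho_j$ with $|\rho_j|\ge m^{m/3}$. Let $\sigma$ be the sign of $\rho_j$ and
put $K=\lfloor|\rho_j|\rfloor$. The columns $a_h$, $h\ne i$, form a basis of
the kernel of $\rho$. So for an integer $0\le\mu\le K$ we can write
$$
\sigma\mu a_i=\frac{\mu}{|\rho_j|}e_j+\sum_{h\ne i}t_ha_h,\qquad t_h\in\R,
$$
where $e_j$ is the $j$th unit vector. Replacing each $t_h$ by its fractional
part, we get a vector $v(\mu)\in\{0,\ldots,m\}^m$ with
$\rho\,v(\mu)=\sigma\mu$.

Now create $m$ copies of $-\xi_0$ and $m$ copies of $-\xi_2$. With their
help, the system $A\eta=v(K)\xi_0+v(b)\xi_2$ in $m$ new variables takes the
required form. It gives $\eta_i=\sigma(K\xi_0+b\xi_2)$. At most three more
steps produce the two required values, and $3m+3\le\ell$.
\end{proof}

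A \emph{pattern} is a set of cells that forms a union of vertex-disjoint
cycles. We say that a matrix $\gamma_0$ \emph{exposes} the pattern if, after
adding a suitable vanishing matrix, $\gamma_0$ is zero on the pattern and
strictly positive elsewhere. For this it is enough to find $\alpha$ such
that, in each column $j$ met by the pattern, $\gamma_0(i,j)+\alpha(i)$
attains its minimum exactly at the two cells of the pattern.

\begin{lemma}\label{expose}
Let $\gamma_0$ expose each of the patterns $O_z$, $z\in Z$, and put
$O=\bigcup_zO_z\times\{z\}$. Let $\Gamma$ be the space of matrices $\gamma$
with $\gamma(C)=0$ for all cycles $C$ of all these patterns.
\begin{itemize}
\item[(i)] Every layer of a vanishing array that is zero on $O$ lies in
$\Gamma$.
\item[(ii)] For each $\gamma\in\Gamma$ there is a vanishing array $f\ge0$,
zero on $O$, such that $\Delta_Bf=\Delta_B\gamma$ whenever
$\Delta_B\gamma_0=0$.
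\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because all layers have the same cycle sums. For (ii), add
vanishing matrices to $\gamma_0$ and $\gamma$ so that both become zero on
$O_z$ and the first becomes positive elsewhere. As the layer $z$ of $f$, take
the second matrix plus a large multiple of the first, using the same
multiplier for all $z$.
\end{proof}

\begin{lemma}\label{base}
Let $p<q<r$ be odd primes, with $q$ sufficiently large. Then $pqr$ has
capacity $K_0$ for some $K_0$ with $\log K_0\gg pq\log\min\{p,2r/q\}$.
\end{lemma}

\begin{proof}
We treat small and large $p$ separately.

\subsubsection*{Case 1} Assume that $p<11$. Here three rows suffice, as in
the setting of~\cite{Ste}. Index them by the residues modulo $3$. Take
columns $(i,a)$, where $i$ is a residue modulo $3$ and $0\le a\le q/7$. In
the column $(i,a)$, let $\gamma_0$ be $0$ in the rows $i$, $i+1$ and $1$ in
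the third row. For any $(a_0,a_1,a_2)$, the six zeros in the columns
$(i,a_i)$ form a cycle exposed by $\gamma_0$.

For a matrix $\gamma$, put $x(i,0)=0$, and for $a\ne0$ put
$x(i,a)=\Delta_B\gamma$ with $B=(i,i+1)\times((i,0),(i,a))$. Once the pattern
$(0,0,0)$ is imposed, the pattern $(a_0,a_1,a_2)$ gives the equation
$$
x(0,a_0)+x(1,a_1)+x(2,a_2)=0 .
$$
Any solution of such equations comes from a matrix in $\Gamma$ which is zero
in the columns $(i,0)$.

Impose $(a,a,0)$ and $(a,0,a)$ for all $a$, and write $x_a=x(0,a)$. Then the
pattern $(a,b,c)$ says that $x_a=x_b+x_c$. Thus each new index $a$ can be
used for one addition, for a copy, or for a variable equal to zero. So we can
compute any $\phi_{2^t,b}$ with $t=\lfloor q/20\rfloor$, using at most $q$
columns and $3q/7+1\le r/2$ patterns. The frame lies in the rows $(0,1)$, and
pairs the two input and the two output columns with four different columns
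$(0,a)$ for which $x_a=0$ is imposed. Now apply Lemma~\ref{expose}.

\subsubsection*{Case 2} Assume that $p\ge11$. Let $T$ be the largest odd
integer up to $q/40$, and put
$$
\ell=\max\{5,\lfloor\min\{p/100,r/q\}\rfloor\},\quad
s=\max\{1,\lfloor p/(100\ell)\rfloor\},\quad h=s\ell .
$$
Then $p/200\le h\le\max\{5,p/100\}$ and $\ell\le5r/q$. For large $q$ we also
have $T>h+3$.

We use the rows $0,\ldots,h+3$. For $0\le j<s$, the $j$th \emph{segment}
consists of the rows from $j\ell$ to $(j+1)\ell+3$. Segments whose indices
have the same parity are disjoint. For $\epsilon\in\{0,1\}$, let
$U_\epsilon$ be the set of end rows of the segments with
$j\equiv\epsilon\pmod 2$.

For $1\le v\le T+h+2$ we take four columns $u_v^0,u_v^1,c_v^0,c_v^1$, and
with a large number $H$ we put
$$
\gamma_0(i,u_v^0)=\gamma_0(i,u_v^1)=-iv,\qquad
\gamma_0(i,c_v^\epsilon)=-i(v+1+\ell/2)+H\mathbf 1_{i\notin U_\epsilon}.
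$$
Suppose that the slopes $v_i=\alpha(i+1)-\alpha(i)$ of a function $\alpha$
are strictly increasing. Then, in each of the columns $u_{v_i}^0$ and
$u_{v_i}^1$, the minimum of $\gamma_0+\alpha$ is attained exactly in the rows
$i$ and $i+1$. For a matrix $\gamma$, and for $0\le i\le h+2$,
$1\le\delta\le T$, we put
$$
x(i,\delta)=\Delta_B\gamma,\qquad
B=(i,i+1)\times(u_{i+\delta}^0,u_{i+\delta}^1).
$$
All these numbers are zero for $\gamma=\gamma_0$. We impose two kinds of
patterns.

For the first kind, fix $\delta$ and $\epsilon$. For each
$j\equiv\epsilon\pmod2$, form a cycle on the $j$th segment as follows. Join
any two consecutive rows $i$, $i+1$ through one of the columns
$u_{i+\delta}^0$, $u_{i+\delta}^1$, chosen at will, and join the two end rows
through $c_{j\ell+\delta}^\epsilon$.

The union of these cycles is exposed by $\gamma_0$. Indeed, take the slopes
$v_i=i+\delta$. Their mean over the $j$th segment is
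$\mu=j\ell+\delta+1+\ell/2$. So the convex function $\alpha(i)-i\mu$ has
equal values at the two end rows and larger values outside the segment. The
inner rows of the segment are not in $U_\epsilon$, and so they receive the
term $H$.

We include the pattern in which all the choices are $u^0$. Given this, any
other cycle on the $j$th segment says that the sum of those $x(i,\delta)$ for
which $u^1$ was chosen is zero. The choices on different segments are
independent. Therefore $2T(\ell+1)$ patterns let us impose, for every pair
$(j,\delta)$, a system from Lemma~\ref{system} on the variables
$\xi_i=x(j\ell+i,\delta)$, with a value of $b$ that may depend on the pair.
The result of the $j$th system is the starting point of the $(j+1)$th.

For the second kind, fix $\delta<T$. Take the slopes $v_i=i+\delta$ for $i<h$
and $v_i=i+\delta+1$ for $i\ge h$. With the corresponding $\alpha$, add a
column $d_\delta$ with
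$$
\gamma_0(i,d_\delta)=-\alpha(i)+\mathbf 1_{0<i<h+3}.
$$
Join each two rows $i$, $i+1$ through $u_{v_i}^0$ or $u_{v_i}^1$, and join
the rows $0$ and $h+3$ through $d_\delta$. Every such cycle is exposed by
$\gamma_0$. Three of them, one being the cycle with all choices $u^0$, impose
$$
x(0,\delta)=-x(h,\delta+1),\qquad x(2,\delta)=-x(h+2,\delta+1).
$$

Since $T$ is odd, these $T-1$ changes of sign cancel. Hence
$(x(h,1),x(h+2,1))$ is the image of $(x(0,T),x(2,T))$ under any prescribed
composition of $sT$ maps $\phi_{K,b}$. As $h\ge5$ and $T>h+3$, the four boxes
in question form a frame.

The equations can be solved for every input. Each solution comes from a
matrix $\gamma\in\Gamma$: prescribe the consecutive differences in the
columns $u_v^1$ accordingly, and let all other columns be zero. We have used
$h+4\le p$ rows, at most $9T\le q$ columns and at most $T(2\ell+5)\le r/2$
patterns. By Lemma~\ref{expose}, $pqr$ has capacity $K^{sT}$, and
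$$
sT\log K\gg hT\log\ell\gg pq\log\min\{p,2r/q\}. \qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{three}}

The lower bound follows from Lemmas~\ref{captoM} and~\ref{base}. If
$r\le pq$, the upper bound follows from~\eqref{Mkappa} and Lemma~\ref{U1}. It
remains to show that $\log M(pqr)\ll pq\log p$, however large $r$ is.

Let $f$ be a minimal vanishing sum which is not a single line of ones, and
let $f_z$ be its $p\times q$ layers. Modulo vanishing matrices, they are all
equal to one integer matrix $\gamma$ with zero first row and column.

Consider the cone of real matrices $\gamma'$ with zero first row and column
such that each $\gamma'(C)$ is either zero or has the same sign as
$\gamma(C)$. This cone is pointed. A cycle has at most $2p$ cells, so by
Cramer's rule the extreme rays are spanned by integer matrices bounded by
$(2p)^{pq}$.

Suppose that $\gamma=\gamma'+\gamma''$ with non-zero integer matrices
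$\gamma',\gamma''$ in the cone. Fix $z$ and consider the inequalities
$$
0\le\gamma'(i,j)+\alpha(i)-\beta(j)\le f_z(i,j).
$$
They form a system of difference constraints. By the negative cycle
criterion, it has an integer solution provided that, for each cycle $C$, the
number $\gamma'(C)$ is at most the sum of $f_z$ over the cells of $C$ with
sign $+$. This holds because $\gamma'(C)\le\max\{0,f_z(C)\}$. Taken over all
$z$, the solutions give a vanishing sum $f'\le f$ with $f'\ne0,f$, which is
impossible.

By Carath\'eodory's theorem, it follows that $|\gamma|\le pq(2p)^{pq}$
entrywise. Finally, minimality shows that each row and each column of $f_z$
contains a zero. If $f_z(i,j)>0$, choose $i'$ and $j'$ with
$f_z(i',j)=f_z(i,j')=0$. For $B=(i,i')\times(j,j')$ we then have
$$
f_z(i,j)\le\Delta_Bf_z=\Delta_B\gamma\le4pq(2p)^{pq}.
$$
This completes the proof. \qed

\section{More prime factors}\label{many}

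\subsection{Main result}

Let $n=p_1\cdots p_k$ with $k\ge3$ and $2<p_1<\cdots<p_k$. Put
$n_j=p_1\cdots p_j$, and define
$$
R_3=p_1p_2\log\min\{p_1,2p_3/p_2\},\qquad
R_j=R_{j-1}\min\{p_j,n_{j-1}\}\quad(j\ge4).
$$
For $\theta>0$ let
$$
F_\theta(n)=\max_{3\le j\le k}R_j\min\{n/n_j,\ \exp(\theta R_j)\}.
$$

\begin{theorem}\label{general}
There are constants $c,C>0$, depending only on $k$, such that
$$
cF_c(n)-C\le\log M(n)\le\log M(2n)\le CF_C(n)+\log(2n).
$$
\end{theorem}

The two sides can fail to have the same order only if some prime factor is
exponentially large in terms of $p_1p_2$. Indeed, $R_jn/n_j$ does not
increase with $j$, which gives the following.

\begin{cor}\label{regular}
There is a constant $C_k$ such that, if $p_1p_2\ge C_k\log n$, then
$$
\log M(n)\asymp_k\frac{n}{p_3}\log\min\{p_1,2p_3/p_2\}.
$$
\end{cor}

\subsection{Preparations}

Our second upper bound assembles a cocircuit from a small number of local
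ones, as Santos and Sturmfels~\cite{SS} do for Graver bases of tables.

\begin{lemma}\label{U2}
Let $n=mn'$ be square-free with $k\ge2$ prime factors, and let all prime
factors of $n'>1$ be at least $P$. Put $D=\kappa^*(m)$. Then
$$
\log\kappa^*(n)\ll\frac{kn}{P}\log(kD),\qquad
\log\kappa(n)\ll\frac{kn}{P}\log(kD)+D .
$$
\end{lemma}

\begin{proof}
Let $W$ be the product set belonging to $n'$, and put $V=V_m$. An array $f$
is vanishing if and only if every coordinate of the vector
$\gamma(w)=Vf(\cdot,w)$ is a vanishing array on $W$. As before, we write
$\gamma=\sum_sg_s$, with each $g_s$ independent of one coordinate of $W$, and
we regard $g=(g_s)$ as a vector in $\R^N$. Here $N\le kn/P$.

A cocircuit for $m$ has the form $uV$, where $u$ is an integer vector with
$\|u\|_1\le D$. Together with a point $w\in W$, it gives the linear form
$g\mapsto u\gamma(w)$, of $\ell^1$-norm at most $kD$. All minors of the
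matrix of these forms are at most $H=(kD)^N$.

Let $y$ be a cocircuit for $n$. For each $w$, the vectors $uV$ supported in
$\supp y(\cdot,w)$ have a basis of cocircuits. As in Lemma~\ref{U1}, the
array $y$ corresponds to the unique dependence among the associated forms.
Thus $\|y\|_1\le(N+1)HD$.

For circuits we use the following remark. Suppose that an integer vector
$\gamma$ lies in the span of a set $S$ of columns of $V$. Extend a maximal
independent subset of $S$ to a basis $I$ of columns. The coordinate of
$\gamma$ at $t\in I$ is $u\gamma/(uV)_t$, where $uV$ is the cocircuit that is
zero on $I\setminus\{t\}$. Put $Q=\operatorname{lcm}(1,\ldots,D)$, so that
$\log Q\ll D$. Then $Q\gamma$ is an integer combination of $S$ with
coefficients at most $QD\|\gamma\|_\infty$ in absolute value.

Let $f$ be a circuit for $n$, and put $S_w=\supp f(\cdot,w)$. If all
$Vf(\cdot,w)$ are zero, then $f$ is a circuit for $m$. Applying the remark to
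one of its columns bounds it by $QD$.

Otherwise, note that the conditions ``$\gamma(w)$ lies in the span of $S_w$''
are given by some of our forms. So they have an integer solution $g$, bounded
by $H$, with $\gamma\ne0$. The remark lifts $Q\gamma$ to a non-zero integer
vanishing array, supported in $\supp f$ and bounded by $QDkH$. This array is
an integer multiple of $f$.
\end{proof}

There are two ways to profit from further prime factors. The first is to
compose several computations.

\begin{lemma}\label{compose}
Let $n=p_1\cdots p_k$ have capacity $K$, and let $p>p_k$. Then $np$ has
capacity $K^t$ for some $t\gg_k\min\{p,n\}$.
\end{lemma}

\begin{proof}
In each $X_i$, $i<k$, choose $\lfloor p_i/8\rfloor$ ordered pairs of each of
four colours, all mutually disjoint. If $p_1<11$, use instead a single pair
in $X_1$ for all colours. Take a set $E$ of new layers, with
$\lfloor p_k/8\rfloor$ layers of each colour. Then $\#(Z\cup E)\le p_k$.

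A \emph{register} is a pair $(B,e)$, where $B$ is a box in $Y$, $e\in E$, and
the layer $e$ and all pairs of $B$ have the same colour. There are
$N\gg_kn$ registers of each colour. Distinct registers with the same layer
have disjoint boxes.

Let $t$ be the largest odd integer with $t+1\le\min\{2N,p/2\}$. To each
$w=0,\ldots,t$ assign two registers, of colours $1,2$ for even $w$ and of
colours $3,4$ for odd $w$, using no register twice. For $w\ge1$, the boxes
assigned to $w-1$ and $w$ form a frame. Given maps $\phi_1,\ldots,\phi_t$
realized by $n$, let $O_w$ realize $\phi_w$ with this frame.

We work on $Y\times(Z\cup E)\times\{0,\ldots,t\}$. Let $O$ be the union of
\begin{itemize}
\item the set $Y\times Z\times\{0\}$;
\item the sets $O_w\times\{w\}$ for $w\ge1$;
\item the sets $B\times\{e\}\times\{w\}$, where $w\ge1$ and $(B,e)$ is
assigned to $w-1$ or to $w$.
\end{itemize}
For a vanishing array $G$, define the \emph{value} of a register $(B,e)$ as
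$\Delta_{B\times(z,e)}G$, where $z\in Z$. Take the registers of $0$ and $t$
together with four distinct elements $z$. Since $t$ is odd, the four boxes
$B\times(z,e)$ form a frame for $np$.

Let $G$ be vanishing and zero on $O$. Since $G$ is zero on
$Y\times Z\times\{0\}$, the restriction $G_w$ of $G(\cdot,\cdot,w)$ to
$Y\times Z$ is vanishing for every $w$. If $(B,e)$ is assigned to $w-1$ or to
$w\ge1$, then its value is $\Delta_BG_w$, for any choice of $z$. So $\phi_w$
takes the pair of values at $w-1$ to the pair of values at $w$. This proves
(a) for $\phi_t\circ\cdots\circ\phi_1$.

For (b), fix an input. It determines the intended values of all the registers
in use. Put $f_0=0$, and for $w\ge1$ let $f_w\ge0$ be vanishing, zero on
$O_w$, and with the intended input. For $e\in E$, choose an array $h_e$ on
$Y$ such that $\Delta_Bh_e$ is the intended value of $(B,e)$ for all
registers $(B,e)$ in use. Fix $z_0\in Z$ and put
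$$
G(\cdot,z,w)=f_w(\cdot,z)\quad(z\in Z),\qquad
G(\cdot,e,w)=f_w(\cdot,z_0)-h_e\quad(e\in E).
$$
For each box $B$ in $Y$, the number $\Delta_BG(\cdot,z,w)$ is a function of
$w$ plus a function of $z\in Z\cup E$. Hence $G$ is vanishing.

For fixed $e$ and $w$, the set $O$ prescribes zeros on at most one box $B$,
and for this box $\Delta_BG(\cdot,e,w)=0$. By Lemma~\ref{clear}, or by adding
a constant, we make each $G(\cdot,e,w)$ non-negative and zero where required.
This keeps $G$ vanishing and does not change the input.
\end{proof}

The second way is to force one coefficient to be divisible by many different
numbers. A similar use of least common multiples occurs in the work of
Klein~\cite{Kle} on two-stage integer programs.

\begin{lemma}\label{lcm}
Let $n=mn'$ be square-free with $n'>1$, and let $m$ have capacity $K$, where
$K$ is sufficiently large. Then
$$
\log M(n)\gg\min\{\varphi(n'),K^{1/2}\}\log K .
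$$
\end{lemma}

\begin{proof}
Let $W$ be the product set belonging to $n'$. Suppose that it has $d$
factors, and put $\sigma=(-1)^{d+1}$. Let $W^*$ be the set of its
$\varphi(n')$ points with no zero coordinate. The array
$\chi=\mathbf 1_{\{0\}}+\sigma\mathbf 1_{W^*}$ is vanishing, as one sees by
expanding $\mathbf 1_{W^*}=\prod_i(1-\mathbf 1_{w_i=0})$. Assign to each
$w\in W^*$ a prime $b_w\in(K/2,K)$, using at least
$\min\{\varphi(n'),K^{1/2}\}$ different primes.

Let $Y\times Z$ and the frame belong to $m$, and let $O_w$ realize
$\phi_{K,b_w}$. Append two layers $e,e'$ and put
$X=Y\times(Z\cup\{e,e'\})$. Let $P=(y,e)$, where $y$ is a point of $B^3$ that
has sign $-\sigma$ in $\Delta_{B^3}$.

For $w\in W^*$ take an array $f_w$ as in (b) with input $(0,1/b_w)$, so that
$\Delta_{B^3}f_w=1$. By Lemma~\ref{clear}, it extends to a vanishing array on
$X$ for which $f_w+\sigma\mathbf 1_{\{P\}}$ is non-negative and is zero on
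$B^1\times\{e'\}$ and on $B^3\times\{e\}$. Put $f_w=0$ for $w\notin W^*$.
Then
$$
F(\cdot,w)=f_w+\chi(w)\mathbf 1_{\{P\}}
$$
defines a non-negative vanishing array on $X\times W$ with $F(P,0)=1$.

Lemma~\ref{extract} gives an integer vanishing array $G$, supported in
$\supp F$, for which $a=G(P,0)$ satisfies $1\le a\le M(n)$. Fix $w\in W^*$.
At the points of the box $\prod_i(0,w_i)$ other than $0$ and $w$, the array
$G$ is identically zero. It follows that
$g=G(\cdot,w)-\sigma a\mathbf 1_{\{P\}}$ is vanishing on $X$. It is zero on
$O_w$, and the layers $e'$ and $e$ show that $\Delta_{B^1}g=0$ and
$\Delta_{B^3}g=a$. Hence $a=b_w\Delta_{B^2}g$. So every prime $b_w$ divides
$a$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

In this proof all implied constants may depend on $k$.

\subsubsection*{Upper bound} For a given $j$, let $i$ be the largest index
with $4\le i\le j$ and $p_i>n_{i-1}$. Then
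\begin{equation}\label{Rj}
R_j=R_{i-1}n_j/p_i,\quad\text{or}\quad R_j=R_3n_j/n_3
\ \text{ if there is no such } i .
\end{equation}
We apply Lemma~\ref{U2} with $m=n_{i-1}$ in the first case and
Lemma~\ref{U1} in the second. By induction on $j$, this gives
$\log\kappa^*(n_j)\le C_0R_j$ for some $C_0$ depending only on $k$.

Now let $j\ge3$ be the least index with $\exp(C_0R_j)\ge n/n_j$, so that
$R_jn/n_j\le F_{C_0}(n)$. In the second case of~\eqref{Rj}, Lemma~\ref{U1}
gives $\log\kappa(n)\ll R_jn/n_j$. In the first case, Lemma~\ref{U2} with
$m=n_{i-1}$ gives
$$
\log\kappa(n)\ll R_jn/n_j+\exp(C_0R_{i-1}).
$$
By the choice of $j$, the last term is less than $n/n_{i-1}$, and so it is at
most $F_{C_0}(n)$. It remains to use~\eqref{Mkappa} and
$\kappa(2n)=\kappa(n)$.

\subsubsection*{Lower bound} First let $p_2\ge q_0$, where $q_0$ is a large
absolute constant. By Lemmas~\ref{base} and~\ref{compose}, each $n_j$ has a
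capacity $K_j$ with $\log K_j\gg R_j$. We apply Lemma~\ref{lcm} with $m=n_j$
for $j<k$, noting that $\varphi(n/n_j)\gg n/n_j$, and Lemma~\ref{captoM} for
$j=k$. This gives the required bound.

Otherwise, let $p_1,\ldots,p_t$, with $t\ge2$, be the prime factors below
$q_0$. For $j\le t+1$ we have $R_j\ll1$, so these indices contribute $O(1)$
to $F_c(n)$ when $c\le1$. If $k\ge t+2$, we apply the case already proved to
the divisor $p_1p_{t+1}\cdots p_k$ of $n$. For $j\ge t+2$, its quantity with
index $j-t+1$ has the same order as $R_j$, and the corresponding cofactor is
$n/n_j$. The result follows. \qed

\section{Typical orders}

\subsection{Background and main result}

Let $\psi(n)$ be any function tending to infinity. Maier~\cite{Mai} has shown
that, for almost all $n$, the coefficients of the $n$th cyclotomic polynomial
are at most $n^{\psi(n)}$ in absolute value. Minimal vanishing sums behave
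very differently.

\begin{theorem}\label{typical}
\leavevmode
\begin{itemize}
\item[(i)] If $\psi(n)\to\infty$, then $\log M(n)\ge n(\log n)^{-\psi(n)}$ on
a set of asymptotic density one.
\item[(ii)] For every fixed $A>0$, we have $\log M(n)\le n(\log n)^{-A}$ on a
set of positive lower density.
\end{itemize}
\end{theorem}

Combining (i) with~\eqref{Mkappa} and~\eqref{crude}, we see that
$M(n)=\exp(n^{1+o(1)})$ for almost all $n$. Part (ii) shows that $\psi$
cannot be replaced by a constant.

\subsection{Proof of Theorem~\ref{typical}}

Let $x$ be large. We only consider $n$ with $x^{1/2}\le n\le x$, and we write
$n_0=\rad n$.

\subsubsection*{\normalfont(i)} Put
$\Psi=\min\{\log\log x,\ \inf_{n\ge x^{1/2}}\psi(n)\}$. The sum of the
reciprocals of the primes in $[\log x,(\log x)^{\Psi/2}]$ tends to infinity.
By the Tur\'an--Kubilius inequality, all but $o(x)$ of our integers have
three prime factors $p<q<r$ in this interval. All but $o(x)$ of them also
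satisfy $n_0\ge n/\log x$, since $n/n_0$ divides the square-full part of $n$.

By Lemma~\ref{base}, $pqr$ has a capacity $K$ with
$\log K\gg pq\ge(\log x)^2$. In particular $K^{1/2}>x$. Lemma~\ref{lcm} now
gives
$$
\log M(n)\gg\varphi(n_0/pqr)\,pq\ge\frac{\varphi(n_0)}{r}
\gg\frac{n}{(\log x)^{\Psi/2+2}},
$$
which is more than enough.

\subsubsection*{\normalfont(ii)} Put $P=(\log x)^{A+3}$. Consider the
integers $n=mn'$ with $2\le m\le(\log x)^{1/2}$ and with no prime factor of
$n'$ below $P$. By the fundamental lemma of the sieve, their number is
$$
\gg\sum_{2\le m\le(\log x)^{1/2}}\frac{x}{m\log P}\gg_A x .
$$
For such $n$, the bound~\eqref{crude} gives $\kappa^*(\rad m)\le x^{o(1)}$,
and $n_0$ has $O(\log x)$ prime factors. Applying~\eqref{Mkappa} and
Lemma~\ref{U2} to $n_0$, we obtain
$$
\log M(n)\ll n(\log x)^2/P+x^{o(1)}\ll n(\log x)^{-A-1},
$$
and the result follows. \qed

\section{Summary of the results}\label{summary}

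On the three-prime problem of Lenstra~\cite{Len} and Steinberger~\cite{Ste}:
\begin{itemize}
\item The order of $\log M(pqr)$ is $pq\log\min\{p,2r/q\}$, uniformly in odd
primes $p<q<r$ with $q\ge q_0$ (Theorem~\ref{three}).
\item Its maximal order over $pqr\le x$ is $x^{2/3}$
(Corollary~\ref{maxthree}).
\end{itemize}

On general $n$:
\begin{itemize}
\item For a fixed number of prime factors, $\log M(n)$ has upper and lower
bounds of the same shape (Theorem~\ref{general}). They agree up to a constant
factor once $p_1p_2\ge C_k\log n$ (Corollary~\ref{regular}). Outside this
range they may differ, through the constant in the exponential and the term
$\log(2n)$.
\item For almost all $n$ we have $M(n)=\exp(n^{1+o(1)})$. The loss in the
exponent is at most $(\log n)^{\psi(n)}$ for any $\psi\to\infty$, and no
fixed power of $\log n$ suffices (Theorem~\ref{typical}).
\end{itemize}

\end{document}
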